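\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\def\NC{\mathrm{NC}}
\def\Tam{\mathrm{Tam}}
\def\Camb{\mathrm{Camb}}
\def\Exp{\mathrm{Exp}}
\def\Dy{\mathit{Dyck}}
\def\T{\mathcal T}
\def\Ht{\widetilde H}
\def\sq{\sqsubseteq}

\begin{document}

\title[Tamari intervals, Cambrian intervals and $\nabla$]{Tamari intervals, Cambrian intervals and the operator $\nabla$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the intervals of the $m$-Tamari lattices, graded by the length of their longest chain, are enumerated by the operator $\nabla$. Their Frobenius series is the value at $t=1$ of an explicit quotient of two series of Macdonald polynomials. The quotient is symmetric in $q$ and $t$, and we expand it as a positive sum over trees.

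We also prove the conjecture of C. Stump, H. Thomas and N. Williams that the linear $m$-Cambrian lattice of type $A$ and the $m$-Tamari lattice have the same number of intervals of each type. The equality persists when the length of the longest chain is fixed.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{BPR}, F. Bergeron and L.-F. Pr\'eville-Ratelle studied the $m$-Tamari lattice $\Tam_n^m$ as a model for the higher diagonal harmonics in three sets of variables. For two sets of variables, the Frobenius characteristic of these spaces is $\nabla^me_n$, by a theorem of M. Haiman \cite{Hai}. For three sets, keeping one of the gradings, their candidate is
\begin{equation*}\tag{$\star$}
\sum_{P\leq Q\ \text{in}\ \Tam_n^m}q^{d(P,Q)}\,e_{\lambda(Q)},
\end{equation*}
where $d(P,Q)$ is the length of a longest chain from $P$ to $Q$, and $\lambda(Q)$ lists the lengths of the runs of up steps of $Q$.

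The intervals were counted in \cite{BFP}. M. Bousquet-M\'elou, G. Chapuy and L.-F. Pr\'eville-Ratelle computed $(\star)$ at $q=1$ in \cite{BCP}, and left unsolved a functional equation which records $d$ (see \cite[\S6.4]{BCP}). Later works describe $d$ combinatorially (see \cite{Pon}, \cite{Sta}) and give tree models for the intervals (see \cite{BLM}). To our knowledge, no formula for $(\star)$ in terms of $\nabla$ was known.

In \cite{LPR}, D. L\'opez N., L.-F. Pr\'eville-Ratelle and M. Ronco showed that $m$-Tamari intervals describe the products of an operad $\Dy^m$, and built further $\Dy^m$ algebras on the multichains of certain posets. They observed that the Tamari lattice has too many multichains to give back $\Dy^m$. We shall see that the multichains of noncrossing partitions give exactly $\Dy^m$. This second basis carries its own Fuss-Catalan extension of the Tamari order, the linear $m$-Cambrian lattice $\Camb_n^m$ of C. Stump, H. Thomas and N. Williams \cite{STW}. It is not isomorphic to $\Tam_n^m$ for $m>1$ and $n>2$. These authors conjectured that the two lattices nevertheless have the same number of intervals, even when the type $\lambda$ of the upper element is fixed. The conjecture was studied in \cite{Che} and \cite{CFH}.

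Let $M=(1-q)(1-t)$, and define symmetric functions $\T_n^m$ of degree $n$ by
\begin{equation*}\tag{$\star\star$}
\sum_{n\geq0}(-1)^n\,\T_n^m[X;q,t]:=
\frac{\sum_{n\geq0}\nabla^mh_n[(q+t-qt)X/M]}{\sum_{n\geq0}\nabla^mh_n[X/M]}.
\end{equation*}
They are symmetric in $q$ and $t$, because $\nabla$ is. Our main results are the following.
\begin{enumerate}
\item For all $m,n\geq1$, the sum $(\star)$ equals $\T_n^m[X;q,1]$ (Corollary \ref{cor:frob}). A formula with two alphabets also records the contacts of the lower path (Theorem \ref{thm:nabla}).
\item The coefficients of the monomials in $\T_n^m[X;q,t]$ belong to $\mathbb N[q,t]$, and count trees by two explicit statistics (Theorem \ref{thm:trees}). So $(\star)$ has a positive $(q,t)$-symmetric deformation.
\item The conjecture of Stump, Thomas and Williams holds. Moreover, the length $d$, the type of the upper element and the contacts of the lower element have the same joint distribution in both lattices (Theorem \ref{thm:stw}).
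\end{enumerate}
These results concern the intervals and the operator $\nabla$. We do not prove, or use, the conjecture of \cite{BPR} on the trivariate harmonics themselves.

\medskip
{\it Contents}
\medskip

Section 1 describes the $m$-Cambrian lattice, its duality and its longest chains, and relates its elements to $\Dy^m$.

In Section 2 we show that the intervals of both families obey the same rule for passing from $m$ to $m+1$. This proves the third result, and carries the Cambrian duality over to the $m$-Tamari series.

In Section 3 we combine this duality with an identity of A. Negu\c t to get the first result. We then deduce the second one from a formula of E. Carlsson and A. Mellit.

\section*{Preliminaries}

Throughout, $m\geq1$ and $[n]=\{1,\dots,n\}$. For $a\leq b$ in a finite poset, the {\it distance} $d(a,b)$ is the maximal length of a chain from $a$ to $b$.

We use plethystic notation, with $\Exp[X]=\sum_nh_n[X]$. For a partition $\mu$, let $\Ht_\mu$ be the modified Macdonald polynomial. Let $B_\mu$ and $T_\mu$ be the sum and the product of the monomials $q^it^j$ over the cells $(i,j)$ of $\mu$, the corner cell being $(0,0)$. Define operators by
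\[
\nabla\Ht_\mu=T_\mu\Ht_\mu,\qquad
\sum_{a\in\mathbb Z}x^{-a}D_ag[Y]=\Exp[-Y/x]\,g[Y+Mx].
\]
The following facts are standard (see \cite{BGHT}, \cite{Hag}). There are scalars $w_\mu$ for which the Cauchy identity $e_n[XY/M]=\sum_{\mu\vdash n}\Ht_\mu[X]\Ht_\mu[Y]/w_\mu$ holds. We have $D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu$ and, for $\mu\vdash n$,
\[
\langle\Ht_\mu,h_n\rangle=1,\qquad
\langle\Ht_\mu,h_{n-1}h_1\rangle=B_\mu,\qquad
\Ht_\mu[-1]=(-1)^nT_\mu.
\]

\section{Multichains of noncrossing partitions}

\subsection{Basic constructions}

For a finite totally ordered set $S$, let $\NC(S)$ be the set of its noncrossing partitions. We write $\omega\sq\omega'$ when $\omega$ refines $\omega'$, and we identify ordered sets of the same size.

\begin{definition}
Let $\omega\in\NC(S)$. Two elements $i<j$ lie in the same {\it face} of $\omega$ if $(i,j]$ is a union of blocks. The {\it first block} is the block of $\min S$. The {\it outer face} is the face of $\max S$, and the other faces are {\it inner}. We denote by $\ell_\omega(k)$ the minimum of the block of $k$, and by $\rho_\omega(k)$ the maximum of the face of $k$.
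\end{definition}

The outer face consists of the maxima of the {\it outer blocks}, those which are not nested under another block. The faces form the Kreweras complement of $\omega$ (see \cite{Kre}). Regard it as a partition $\omega^*$ of $S$ with the reversed order. Then $\omega\mapsto\omega^*$ is an involution which reverses $\sq$. It exchanges blocks with faces, the first block with the outer face, and $\ell$ with $\rho$.

The intervals $[\ell_\omega(k),k]$ are pairwise nested or disjoint. By \cite{HT}, the Tamari order on $\NC(S)$ is given by
\[
\omega\leq\omega'\iff\ell_{\omega'}(k)\leq\ell_\omega(k)\ \text{ for all }k.
\]
For $i<j$, we have
\begin{equation}\label{eq:rho}
\rho_\omega(i)\geq j\iff\ell_\omega(k)>i\ \text{ for all }k\in(i,j],
\end{equation}
because the longest interval $(i,j']$ on which $\ell_\omega>i$ is a union of blocks. Hence $\omega\leq\omega'$ implies $\rho_{\omega'}\leq\rho_\omega$, and the involution $*$ also reverses $\leq$.

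\begin{lemma}\label{lem:res}
Let $E$ run over the blocks (respectively, the faces) of $\alpha\in\NC(S)$, and let $\omega$ run over the partitions with $\omega\sq\alpha$ (respectively, $\alpha\sq\omega$).
\begin{enumerate}
\item The map $\omega\mapsto(\omega|_E)_E$ is an isomorphism onto $\prod_E\NC(E)$ for both $\sq$ and $\leq$.
\item The blocks (respectively, the faces) of $\omega$ are those of the $\omega|_E$.
\item For $i<j$ in $E$, each of the conditions $\ell(j)\leq i$ and $\rho(i)\geq j$ holds for $\omega$ if, and only if, it holds for $\omega|_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For blocks, only the assertion on $\rho$ needs an argument. It follows from \eqref{eq:rho}, since the block of an element of $(i,j]\setminus E$ is contained in $(i,j)$.

The case of faces follows by duality, once we know that $\omega^*|_E=(\omega|_E)^*$. Place $S$ on a circle. The face $E$ cuts it into arcs, each ending with an element of $E$, and the two ends of an arc lie in the same block of $\alpha$. A block of $\omega$ which meets two arcs therefore contains their ends. So, for $i<j$ in $E$, the set $(i,j]$ is a union of blocks of $\omega$ exactly when $(i,j]\cap E$ is a union of blocks of $\omega|_E$.
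\end{proof}

\subsection{The $m$-Cambrian lattice}

\begin{definition}
Let $\Camb_n^m$ be the set of multichains $\pi=(\pi_1\sqsupseteq\dots\sqsupseteq\pi_m)$ in $\NC([n])$. We let $\pi_0$ be the partition with one block and $\pi_{m+1}$ the partition into singletons. Set $\pi\leq\sigma$ if
\[
\pi_s\leq\sigma_s\quad\text{and}\quad\pi_{s+1}\sq\sigma_s,\qquad\text{for }1\leq s\leq m.
\]
\end{definition}

By the comparison criterion of C. Chenevi\`ere, W. Fang and C. Henriet \cite{CFH}, this is the $m$-Cambrian lattice of \cite{STW} for the symmetric group and the linear Coxeter element. The partition $\pi_m$ is the last factor of the corresponding $m$-delta sequence. The map $\pi\mapsto\pi^*:=(\pi_m^*,\dots,\pi_1^*)$ is an order reversing involution of $\Camb_n^m$.

\begin{definition}
Consider triples $(s,i,j)$ with $s\in[m]$ and $i<j$. Let
\begin{align*}
U(\pi)&:=\{(s,i,j)\mid i,j\text{ lie in one block of }\pi_{s-1},\ \ell_{\pi_s}(j)\leq i\},\\
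V(\pi)&:=\{(s,i,j)\mid i,j\text{ lie in one face of }\pi_{s+1},\ \rho_{\pi_s}(i)\geq j\}.
\end{align*}
An {\it inversion} of $\pi\leq\sigma$ is an element $(s,i,j)$ of $V(\pi)\cap U(\sigma)$, and $s$ is its {\it level}.
\end{definition}

For $m=1$ we omit $s$. In that case the next result is due to V. Pons \cite{Pon}.

\begin{proposition}\label{prop:dist}
The distance $d(\pi,\sigma)$ is the number of inversions.
\end{proposition}

\begin{proof}
We first build a chain whose length is the number of inversions. Let $m=1$ and $\pi<\sigma$. Take the largest $j$ with $\ell_\sigma(j)<\ell_\pi(j)$, and set $i=\ell_\pi(j)-1$. Then $(i,j)$ is an inversion. Moreover, $j$ is the maximum of its block in $\pi$, since a larger element $j'$ would satisfy $\ell_\sigma(j')\leq\ell_\sigma(j)<\ell_\pi(j')$.

Move $j$ to the block of $i$. This gives a noncrossing partition $\omega$, and only changes $\ell(j)$, which becomes $\ell_\pi(i)$. As $\ell_\sigma(j)\leq\ell_\sigma(i)\leq\ell_\pi(i)$, we have $\pi<\omega\leq\sigma$. By \eqref{eq:rho}, no inversion is created, and the lost ones are those $(i',j')$ with $\ell_\pi(i)\leq i'\leq i$ and $j'\geq j$. The choice of $j$ forces $j'=j$, and then \eqref{eq:rho} forces $i'=i$. Exactly one inversion is lost, and we iterate.

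For general $m$, apply Lemma \ref{lem:res} to faces and then to blocks. It shows that $\{\omega\mid\pi_{s+1}\sq\omega\sq\sigma_{s-1}\}$ is the product of the Tamari lattices $\NC(f\cap b)$, where $f$ is a face of $\pi_{s+1}$ and $b$ is a block of $\sigma_{s-1}$. The inversions of level $s$ are those of the restrictions of $\pi_s\leq\sigma_s$. So this product contains a chain from $\pi_s$ to $\sigma_s$ with one step for each inversion of level $s$. Letting $\omega$ run through it in $(\sigma_1,\dots,\sigma_{s-1},\omega,\pi_{s+1},\dots,\pi_m)$, for $s=1,\dots,m$ in turn, gives the required chain. In particular, $\pi<\sigma$ has at least one inversion.

Next we show that $\pi\leq\sigma$ implies $U(\pi)\subseteq U(\sigma)$. Let $(s,i,j)\in U(\pi)$ and $p=\ell_{\pi_s}(j)\leq i$. The elements $p$ and $j$ lie in one block of $\sigma_{s-1}$, and $\ell_{\sigma_{s-1}}(i)\leq\ell_{\pi_{s-1}}(i)\leq p$. As $\sigma_{s-1}$ is noncrossing, $i$ lies in that block too. Also $\ell_{\sigma_s}(j)\leq p$, which proves the inclusion. By duality, $V(\sigma)\subseteq V(\pi)$.

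Finally, $U(\pi)\cap V(\pi)=\emptyset$ for every $\pi$, by \eqref{eq:rho}. Hence the steps of any chain from $\pi$ to $\sigma$ have nonempty and pairwise disjoint sets of inversions, all contained in $V(\pi)\cap U(\sigma)$.
\end{proof}

\subsection{Connection with $\Dy^m$ algebras}

This subsection is not needed later. A $\Dy^m$ algebra has products $*_0,\dots,*_m$ such that
\[
x*_i(y*_jz)=(x*_iy)*_jz\ \ (i<j),\qquad
\sum_{j\leq i}x*_i(y*_jz)=\sum_{j\geq i}(x*_jy)*_iz.
\]
We adapt the construction of \cite[\S3.3]{LPR} to the order $\sq$. For $\omega\in\NC([n+r])$, let $\omega'=\omega|_{[n]}$, and define $\omega''$ on $(n,n+r]$ by $\ell_{\omega''}=\max(\ell_\omega,n+1)$. Both maps preserve $\sq$. For $\pi\in\Camb_n^m$ and $\sigma\in\Camb_r^m$, let $\pi*_i\sigma$ be the sum of the multichains $\theta$ with $\theta'=\pi$ and $\theta''=\sigma$ such that the first block of $\theta_s$ is contained in $[n]$ for exactly $i$ values of $s\in[m]$. We call $i$ the {\it index} of the cut.

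\begin{proposition}
The span of $\bigcup_{n\geq1}\Camb_n^m$ is the free $\Dy^m$ algebra on one generator.
\end{proposition}

\begin{proof}
Cut the ground set into three intervals $I,J,K$. Both orders of cutting give the same three multichains. Let $a,b,c,e$ be the indices of the cuts $I|J$, $IJ|K$, $I|JK$ and $J|K$. By locating the maximum of each first block, we get $c=\min(a,b)$ and $b=\max(c,e)$. So, for $i<j$, the conditions $(a,b)=(i,j)$ and $(c,e)=(i,j)$ are equivalent, which is the first relation. Both sides of the second relation correspond to $b=c=i$.

Let $\theta$ have size at least $2$. Let $s\geq0$ be maximal such that $\{1\}$ is not a block of $\theta_s$, and cut just before the second element of the first block of $\theta_s$. Then $\theta$ occurs in $\theta'*_{m-s}\theta''$. Any other term $\eta$ has the same $s$, and satisfies $\eta_k\leq\theta_k$ for $k\leq s$ and $\eta_k\geq\theta_k$ for $k>s$. By triangularity, the element of size $1$ generates the algebra. The number of multichains is the Fuss-Catalan number \cite{Kre}, which is the dimension of the free algebra \cite[\S1.3]{LPR}.
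\end{proof}

\section{The intervals of the two lattices}

\subsection{Rises and contacts}

Split each up step of an $m$-Dyck path of size $n$ into $m$ unit steps, and read the result as a plane forest on $[mn]$, numbered in preorder. Call a vertex $k$ a {\it head} if $k\equiv1\pmod m$. We obtain the forests in which every vertex $k$ which is not a head is a child of $k-1$. By \cite[Propositions 4 and 5]{BFP}, they form an upper ideal of the Tamari lattice isomorphic to $\Tam_n^m$, and $P\leq Q$ means that every descendant of a vertex in $P$ is one of its descendants in $Q$.

When the numbering is reversed, the subtrees become the intervals $[\ell(k),k]$. So, by Proposition \ref{prop:dist}, $d(P,Q)$ counts the pairs $a<b$ such that $b$ descends from $a$ in $Q$ and has no ancestor in $[a,b)$ in $P$. We again call these pairs inversions. A {\it run} of a forest is a maximal sequence of consecutive vertices, each a child of the previous one.

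\begin{definition}
\begin{enumerate}
\item Let $P\leq Q$ in $\Tam_n^m$. The {\it rises} are the sizes of the runs of $Q$ divided by $m$, and the {\it first rise} comes from the first run. The {\it first contact} is the number of roots of $P$. Each vertex gives one further {\it contact}, the number of heads among its children in $P$.
\item Let $\pi\leq\sigma$ in $\Camb_n^m$. The {\it rises} are the sizes of the blocks of $\sigma_m$, and the {\it contacts} are the sizes of the faces of $\pi_1$. The first block gives the {\it first rise} and the outer face gives the {\it first contact}.
\end{enumerate}
\end{definition}

In both cases the rises add up to $n$, and so do the contacts.

\begin{notation}
Let $u_k,v_k$ be variables of degree $k$, for $k\geq1$, and let $u_0=v_0=1$. We work with formal series in $x,u,v$ over $\mathbb Z[q]$. For either family of lattices, let
\[
K^m_{c,r}(u,v):=\sum q^{d}\prod_{\text{other rises }k}u_k\prod_{\text{other contacts }k}v_k,
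\]
summed over the intervals of all sizes with first contact $c$ and first rise $r$. The empty interval has $c=r=0$. We view $K^m$ as the operator $x^r\mapsto\sum_cK^m_{c,r}x^c$, and $u$ as the series $\sum_ku_kx^k$. Thus $F^m:=K^mu$ counts all the intervals. Define linear maps by
\[
\langle v,x^c\rangle:=v_c,\qquad\Delta_vx^c:=\sum_{j=0}^cv_{c-j}\,q^jx^j.
\]
In a product of operators, a series stands for multiplication by that series.
\end{notation}

For $m$-Tamari lattices, the next lemma is the decomposition of \cite{BFP} and \cite{BCP} with additional weights.

\begin{lemma}\label{lem:eq}
For the $m$-Tamari lattices, and for the Cambrian lattices when $m=1$, we have
\begin{equation}\label{eq:main}
K^mx^r=\bigl(x(F^m\Delta_v)^m\bigr)^r1,\qquad F^m=K^mu.
\end{equation}
These equations determine $F^m$ and $K^m$.
\end{lemma}

\begin{proof}
Uniqueness follows by induction on the degree in $u$.

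In the $m$-Tamari case, allow the vertex set to be any final segment of $[mn]$, up to translation by multiples of $m$, with no condition on its first vertex. Let $g_k$ count such pairs $P\leq Q$ in which the first run of $Q$ has $k$ vertices, with $q$ marking inversions and $x$ marking the roots of $P$ which are heads. Then $g_0=1$ and $g_{mr}=K^mx^r$.

Let $k\geq1$ and let $a$ be the first vertex. Its proper descendants in $Q$ carry a pair counted by $g_{k-1}$, say with $c$ head roots. The later vertices carry an arbitrary interval, counted by $F^m$. In $P$, the children of $a$ form an initial segment of the roots of the smaller pair, which must include the first root if it is not a head. If $j$ heads remain roots, where $0\leq j\leq c$, then $a$ has contact $c-j$ and there are $j$ inversions $(a,b)$. Finally, $a$ is a head exactly when $m$ divides $k$. So $g_k=xF^m\Delta_vg_{k-1}$ in this case, and $g_k=F^m\Delta_vg_{k-1}$ otherwise.

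Now let $\pi\leq\sigma$ in $\Camb_n^1$ have first rise $r\geq1$, and let $a$ be the maximum of the first block of $\sigma$. Both partitions split after $a$, and $(a,n]$ carries an arbitrary interval. The restriction to $[a-1]$ is an interval with first rise $r-1$, whose lower element has an outer face $\{f_1<\dots<f_c\}$. To recover $\pi$, we add $a$ to the block of $f_{j+1}$, for some $0\leq j<c$, or as a singleton, in which case we set $j=c$. The outer face splits into $\{f_1,\dots,f_j,a\}$ and an inner face of size $c-j$. The new inversions are $(f_1,a),\dots,(f_j,a)$. So $K^1x^r=xF^1\Delta_vK^1x^{r-1}$.
\end{proof}

\subsection{The composition rule}

For either family, there are unique sequences of series $u'$ and $v'$ such that
\begin{equation}\label{eq:glue}
u'=K^1(u,v')\,u,\qquad v'_r=\langle v,K^m(u',v)x^r\rangle.
\end{equation}
Indeed, an interval of size $n$ contributes terms of degree at least $n$ to the right hand sides, so the system is solved degree by degree. In particular $u'_0=v'_0=1$, and $u'_k,v'_k$ have order at least $k$. We shall prove, for both families, that
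\begin{equation}\label{eq:comp}
K^{m+1}(u,v)=K^m(u',v)\,K^1(u,v').
\end{equation}

\begin{proposition}\label{prop:tam}
The $m$-Tamari lattices satisfy \eqref{eq:comp}.
\end{proposition}

\begin{proof}
Set $J=K^m(u',v)$, $F=Ju'$, $L=F\Delta_v$, $A=xL^m$ and $L'=u'\Delta_{v'}$. By \eqref{eq:main} and \eqref{eq:glue},
\[
Jx^r=A^r1,\qquad v'_r=\langle v,A^r1\rangle,\qquad K^1(u,v')x^r=(xL')^r1.
\]
In particular, $J\circ x=A\circ J$. For any series $g$ we have $\Delta_v(xg)=qx\Delta_vg+\langle v,xg\rangle$, and hence
\[
LAg=qALg+\langle v,Ag\rangle F.
\]
Starting from $L1=F$, we obtain by induction
\[
LJx^r=LA^r1=\sum_{j=0}^rv'_{r-j}\,q^jA^jF=JL'x^r.
\]
Therefore $J(xL')^r1=(AL)^r1=\bigl(x(F\Delta_v)^{m+1}\bigr)^r1$. As $JK^1(u,v')u=F$, the operator $JK^1(u,v')$ solves \eqref{eq:main} for $m+1$, and we conclude by uniqueness.
\end{proof}

\begin{proposition}\label{prop:camb}
The $m$-Cambrian lattices satisfy \eqref{eq:comp}.
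\end{proposition}

\begin{proof}
By a {\it pair} we mean two noncrossing partitions $\alpha\sq\beta$ of the same set. By Lemma \ref{lem:res}, an interval $\pi\leq\sigma$ of $\Camb_n^{m+1}$ with $\pi_{m+1}=\alpha$ and $\sigma_m=\beta$ amounts to the independent choice of
\begin{itemize}
\item an $m$-Cambrian interval on each face $f$ of $\alpha$, whose upper multichain ends with $\beta|_f$,
\item a $1$-Cambrian interval on each block $b$ of $\beta$, with lower element $\alpha|_b$.
\end{itemize}
By the same lemma, the pieces of the first kind carry the contacts and the inversions of level at most $m$. Those of the second kind carry the rises and the inversions of level $m+1$.

Let $\varphi(\tau)$ count the $m$-Cambrian intervals whose upper multichain ends with $\tau$, by distance and all contacts. Let $\psi(\tau)$ count the $1$-Cambrian intervals with lower element $\tau$, by distance and all rises. By Proposition \ref{prop:dist}, the intervals over a given pair have total weight $\prod_f\varphi(\beta|_f)\prod_b\psi(\alpha|_b)$.

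Call a nonempty pair {\it connected} if all the outer blocks of $\alpha$ lie in the first block of $\beta$. Let $u'_c$ be the total weight of the connected pairs with $c$ outer blocks, omitting the factor of the outer face, and let $u'_0=1$. We use two decompositions.

$(a)$ The outer face of $\alpha$ cuts the ground set into segments, each spanned by an outer block. Let $\tau$ be the restriction of $\beta$ to this face. A block of $\beta$ which meets two segments contains their outer blocks. So the segments indexed by a block of $\tau$ of size $c$ carry a connected pair with $c$ outer blocks. Conversely, any such connected pairs can be interleaved according to $\tau$. The pairs with a given $\tau$ thus have total weight $\varphi(\tau)\prod_{b\in\tau}u'_{|b|}$.

$(b)$ In a connected pair, let $b$ be the first block of $\beta$ and let $\tau'=\alpha|_b$. Each element of $b$ is followed by a gap of $b$. The gap is empty if the element lies in the outer face of $\tau'$, and otherwise it carries an arbitrary, possibly empty, pair.

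Let $f'$ be an inner face of $\tau'$, of size $r$. Together with the outer faces of the pairs in its $r$ gaps, it forms a face $f$ of $\alpha$. The remaining inner faces of $\alpha$ are the inner faces in the gaps. The partition $\beta|_f$ has first block $f'$, and the partitions which $(a)$ attaches to the $r$ gaps are inserted after the elements of $f'$. Every noncrossing partition with first block of size $r$ arises exactly once in this way. By $(a)$, the fillings of these $r$ gaps have total weight
\[
v'_r:=\sum_{\substack{\tau\text{ with first}\\ \text{block of size }r}}\varphi(\tau)\prod_{\text{other blocks }b'}u'_{|b'|}=\langle v,K^m(u',v)x^r\rangle.
\]
Hence $u'_c$ is the sum of $\psi(\tau')\prod_{f'\text{ inner}}v'_{|f'|}$ over the $\tau'$ whose outer face has size $c$. That is, $u'$ and $v'$ solve \eqref{eq:glue}.

Finally, apply $(a)$ while leaving out the weights of the first contact $c$ and of the first rise $r$. The former belongs to the piece on the outer face. The latter belongs to the piece on the first block of $\beta$, which lies in the connected pair attached to the first block of $\tau$. If this block of $\tau$ has size $j$, the contribution is $K^m_{c,j}(u',v)K^1_{j,r}(u,v')$. Summing over $j$ gives \eqref{eq:comp}.
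\end{proof}

\begin{theorem}\label{thm:stw}
For all $m,n\geq1$, the lattices $\Camb_n^m$ and $\Tam_n^m$ have the same number of intervals with any given distance, first rise, first contact, multiset of rises and multiset of nonzero contacts.
\end{theorem}

\begin{proof}
The two operators $K^1$ agree by Lemma \ref{lem:eq}. If the two operators $K^m$ agree, then so do the solutions of \eqref{eq:glue}. Propositions \ref{prop:tam} and \ref{prop:camb} then show that the operators $K^{m+1}$ agree.
\end{proof}

Keeping only the rises, we get the conjecture of \cite{STW}. The formulas of \cite{BFP} and \cite{BCP} now apply to Cambrian intervals.

\begin{corollary}
The lattice $\Camb_n^m$ has $\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}$ intervals, and
\[
\sum_{\pi\leq\sigma}\frac{n!}{\prod_{b\in\sigma_m}|b|!}=(m+1)^n(mn+1)^{n-2}.
\]
\end{corollary}

In the other direction, the duality $(\pi,\sigma)\mapsto(\sigma^*,\pi^*)$ preserves the distance and exchanges rises with contacts. So
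\begin{equation}\label{eq:sym}
K^m_{c,r}(u,v)=K^m_{r,c}(v,u).
\end{equation}
For $m$-Tamari intervals, this symmetry was conjectured by L.-F. Pr\'eville-Ratelle and proved bijectively in \cite{Pon}.

\section{Intervals and Macdonald polynomials}

\subsection{The formula for the intervals}

From now on, $u_k=(-1)^ke_k[X]$ and $v_k=(-1)^ke_k[Y]$, and the operators $D_a$ act on $Y$. Let
\[
Z[X,Y]:=\nabla^m\Exp[-XY/M]=\sum_\mu(-1)^{|\mu|}\,T_\mu^m\,\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu}.
\]
Here $\nabla$ may act on either alphabet. Series of this type are studied in \cite{BBD}.

We use Negu\c t's formula \cite{Neg} for the element $e_k[-MX^{m,1}]$ of the elliptic Hall algebra, which acts as $\nabla^me_k\nabla^{-m}$. See \cite[\S3]{BHMPS}, where $D_a$ differs from ours by $(-1)^a$, and see \cite{BBD} for the expression by the operators $D_a$. Let $k\geq1$ and $l=mk$, and let $(b_1,\dots,b_l)$ consist of $k$ copies of $(1,0^{m-1})$. Then
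\begin{equation}\label{eq:negut}
\nabla^mv_k\nabla^{-m}=\sum(qt)^{j_1+\dots+j_l}\,D_{b_1+j_1-j_0}D_{b_2+j_2-j_1}\cdots D_{b_l+j_l-j_{l-1}},
\end{equation}
summed over $j_1,\dots,j_{l-1}\geq0$, with $j_0=j_l=0$. As $D_a$ has degree $a$, only finitely many terms act nontrivially on a given symmetric function.

\begin{theorem}\label{thm:nabla}
The quotient
\[
\Phi(x):=\frac{Z[X,Y+Mx]}{Z[X,Y]}
\]
is a series in $x,u,v$ with coefficients in $\mathbb Z[q,t]$. At $t=1$ it equals the series $F^m$, which counts $m$-Tamari intervals by distance, rises and contacts.
\end{theorem}

\begin{proof}
Write $\Phi=\sum_k\Phi_kx^k$ and $F^m=\sum_kF_kx^k$, and let a bar denote the exchange of $X$ and $Y$. We have $\Phi_0=F_0=1$. In $\Phi_k$ and in $F_k$, a term of degree $n$ in $X$ has degree $n-k$ in $Y$.

As $\Exp[-(X+Mx)Y/M]=\Exp[-xY]\,\Exp[-XY/M]$, we have
\[
\overline{\Phi}_k=Z^{-1}\,\nabla^mv_k\nabla^{-m}Z,
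\]
with $\nabla$ acting on $Y$. So $\overline\Phi_k$ is obtained by applying to $1$ the right hand side of \eqref{eq:negut}, with each $D_a$ replaced by $\widetilde D_a:=Z^{-1}D_aZ$. These operators are given by
\begin{equation}\label{eq:twist}
\sum_ax^{-a}\widetilde D_ag=\Exp[-Y/x]\;\Phi(x)\;g[X,Y+Mx].
\end{equation}
The substitution $Y\mapsto Y+Mx$ multiplies $\sum_kv_kz^k$ by
\[
\frac{(1-xz)(1-qtxz)}{(1-qxz)(1-txz)}.
\]
It is therefore defined over $\mathbb Z[q,t]$, and it is the identity at $t=1$.

We prove the theorem by induction on the degree $n$ in $X$, the case $n=0$ being clear. Assume it in degrees less than $n$, and compute modulo terms of degree at least $n$ in $X$. By \eqref{eq:twist}, $\widetilde D_a$ is defined over $\mathbb Z[q,t]$. At $t=1$ it is the multiplication by the coefficient $E_a$ of $x^{-a}$ in $\Exp[-Y/x]\,F^m$. So, for $k\geq1$, the series $\overline\Phi_k$ has coefficients in $\mathbb Z[q,t]$ and
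\[
\overline\Phi_k\big|_{t=1}\equiv\sum_{j_1,\dots,j_{l-1}\geq0}\ \prod_{i=1}^lq^{j_{i-1}}E_{b_i+j_i-j_{i-1}}.
\]
The coefficient of $x^{j'}$ in $\Delta_v(x^bF^mx^j)$ is $q^{j'}E_{b+j-j'}$. Hence this sum is the coefficient of $x^0$ in $(\Delta_vx^{b_1}F^m)\cdots(\Delta_vx^{b_l}F^m)\,1$. Now $\Delta_v1=1$, and the coefficient of $x^0$ in $\Delta_vg$ is $\langle v,g\rangle$. By \eqref{eq:main} and \eqref{eq:sym}, we get
\[
\overline\Phi_k\big|_{t=1}\equiv\bigl\langle v,\bigl(x(F^m\Delta_v)^m\bigr)^k1\bigr\rangle=\sum_cv_cK^m_{c,k}(u,v)=\overline F_k.
\]
Take the terms of degree $n-k<n$ in $X$, and exchange the alphabets. We obtain both assertions for the terms of $\Phi_k$ of degree $n$ in $X$.
\end{proof}

\begin{corollary}\label{cor:frob}
For all $m,n\geq1$,
\[
\T_n^m[X;q,1]=\sum_{P\leq Q\ \mathrm{in}\ \Tam_n^m}q^{d(P,Q)}\,e_{\lambda(Q)}[X].
\]
\end{corollary}

\begin{proof}
In each degree in $X$, the series $\Phi$ is a polynomial in $x$ and $v$. So we may set $x=1$ and $Y=-1$, which gives $v_k=1$ for all $k$. The quotient $Z[X,M-1]/Z[X,-1]$ is $(\star\star)$, and the rises of $Q$ contribute $(-1)^ne_{\lambda(Q)}$.
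\end{proof}

\subsection{A positive formula for arbitrary $t$}

\begin{notation}
Fix $N\geq1$ and let $X=\xi_1+\dots+\xi_N$. Write each integer $p\geq0$ as $p=Nk+N-a$, with $k\geq0$ and $a\in[N]$. For $p,p'\geq0$, set
\[
z_p:=t^k\xi_a,\qquad C_p(p'):=\max\bigl(m-\lfloor|p-p'|/N\rfloor,\,0\bigr).
\]
\end{notation}

\begin{definition}
An {\it $(m,N)$-tree} is a finite rooted tree built as follows. The root has a list of $N$ {\it slots}, labelled $0,\dots,N-1$. Each slot is empty or holds one child. A vertex held by a slot of label $p$ has label $p$. It has its own list of slots, with weakly increasing labels, in which each $p'\geq0$ occurs $C_p(p')$ times.

A slot is {\it pending} at a vertex if it comes later in the same list than the slot holding this vertex or one of its ancestors. For a tree $R$, let $\mathrm{pend}(R)$ be the number of pairs formed by a non-root vertex and a slot of the same label which is pending at it. Let $z^R$ be the product of the $z_p$ over the labels of the non-root vertices.
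\end{definition}

\begin{theorem}\label{thm:trees}
For all $m,n,N\geq1$,
\[
\T_n^m[\xi_1+\dots+\xi_N;q,t]=\sum_Rq^{\mathrm{pend}(R)}z^R,
\]
where $R$ runs over the $(m,N)$-trees with $n$ non-root vertices.
\end{theorem}

\begin{proof}
Let $Z_0=\sum_\mu T_\mu^{m+1}\Ht_\mu[X]/w_\mu$, and let $Z_1$ be the same sum with an extra factor $B_\mu$. The definition of $D_0$ gives $g[M-1]=(D_0g)[-1]$. Hence
\[
Z[X,-1]=Z_0,\qquad Z[X,M-1]=Z_0-MZ_1.
\]
In degree $n$, the series $Z_0$ and $Z_1$ are the coefficients of $y_1^n$ and of $y_1^{n-1}y_2$ in $\nabla^{m+1}e_n[XY/M]$, where $Y=y_1+y_2+\cdots$.

By \cite[Theorem A]{CM}, $\nabla^{m+1}e_n[XY/M]$ is a sum over the multisets of $n$ triples $(k_i,a_i,b_i)$, with $k_i\geq0$ and $a_i,b_i\geq1$. Sort the triples by decreasing $k$, then by increasing $a$, then by increasing $b$. The summand is $q^{\mathrm{dinv}}\prod_it^{k_i}\xi_{a_i}y_{b_i}$, divided by the product of the $(q;q)_\nu$ over the multiplicities $\nu$ of the triples. Here
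\[
\mathrm{dinv}=\sum_{i<j}\max\bigl(k_j-k_i+m+\chi(a_i>a_j)+\chi(b_i>b_j),\,0\bigr),
\]
and $\chi$ is the truth value. With $p_i=Nk_i+N-a_i$, the $p_i$ decrease weakly and $k_i-k_j-\chi(a_i>a_j)=\lfloor(p_i-p_j)/N\rfloor$.

For a function $\gamma:\mathbb N\to\mathbb N$, define an element of $\mathbb Q(q)[[t,\xi]]$ by
\[
G(\gamma):=\sum_{n\geq0}\ \sum_{p_1\geq\dots\geq p_n\geq0}\frac{q^{\sum_{i<j}C_{p_i}(p_j)+\sum_i\gamma(p_i)}\,z_{p_1}\cdots z_{p_n}}{\prod_p(q;q)_{\nu_p}},
\]
where $\nu_p$ is the multiplicity of $p$. Let $1_I$ be the indicator function of $I\cap\mathbb N$, and let $\kappa=(m+1)N$. A triple with $b=2$ at position $p$ gains one unit of $\mathrm{dinv}$ from each triple with position in $(p-\kappa,p)$. So
\[
Z_0=G(0),\qquad(1-q)Z_1=\sum_{p\geq0}W_p,\qquad W_p:=z_p\,G\bigl(C_p+1_{(p-\kappa,p)}\bigr).
\]
Cancelling the factor $1-q^{\nu_p}$ and removing one copy of $p$ gives
\begin{equation}\label{eq:diff}
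G(\gamma)-G(\gamma+1_{\{p\}})=q^{\gamma(p)}z_p\,G(\gamma+C_p).
\end{equation}

Set $O_p=G(1_{(p-\kappa,p)})$ and $O'_p=G(1_{(p-\kappa,p]})$. For $p\geq N$ we have $z_p=tz_{p-N}$ and
\[
C_p+1_{(p-\kappa,p)}=C_{p-N}+1_{(p-N,p+mN)},
\]
as one checks on the three ranges $[0,p-N]$, $(p-N,p)$ and $[p,\infty)$. Thus \eqref{eq:diff} yields two expressions,
\[
W_p=O_p-O'_p\quad(p\geq0),\qquad W_p=t\,(O_{p+mN}-O'_{p+mN-1})\quad(p\geq N).
\]
Now $O_p=O'_{p-1}$ for $p<\kappa$. Also $O'_{-1}=G(0)$, and $O'_p$ tends $t$-adically to $G(0)$ when $p\to\infty$. Therefore
\[
\sum_{p\geq N}W_p=t\sum_{p\geq0}(O_p-O'_{p-1})=t\sum_{p\geq0}(O_p-O'_p)=t\sum_{p\geq0}W_p.
\]
It follows that $MZ_1=\sum_{p<N}W_p=G(0)-O'_{N-1}$. So the quotient $(\star\star)$ equals $G(1_{[0,N)})/G(0)$.

It remains to expand this quotient, which we do as in the $q$-Lagrange inversion of A. Garsia \cite{Gar} and the tree expansions of M. Reineke \cite{Rei}. For a finite list $w$ of labels with multiplicity function $\gamma$, let $G_w=G(\gamma)/G(0)$. Let $S_p$ be the list of slots of a vertex of label $p$. By \eqref{eq:diff},
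\[
G_\emptyset=1,\qquad G_{(p,w)}=G_w-q^{\gamma(p)}z_p\,G_{(S_p,w)}.
\]
These relations determine the $G_w$, by induction on the degree in $\xi$ and then on the length of $w$. They are also satisfied by the sums of $(-1)^nq^{\mathrm{pend}(R)}z^R$ over the trees whose root has the list of slots $w$, where $n$ counts the non-root vertices: the first slot is either empty or occupied. Taking $w=(0,\dots,N-1)$ ends the proof.
\end{proof}

\begin{example}
Let $m=1$ and $n=N=2$. Four trees contribute to $\xi_1\xi_2$. One has both slots of the root occupied, and has weight $1$. The others are paths with labels $(0,1)$, $(1,0)$ and $(1,2)$, of weights $q$, $1$ and $t$. The coefficient of $\xi_2^2$ is $1$, so
\[
\T_2^1=s_2+(1+q+t)s_{11}=e_1^2+(q+t)e_2.
\]
At $t=1$ we recover the three intervals of $\Tam_2^1$, one of which has distance $1$.
\end{example}

Since $\T_n^m$ is symmetric in $q$ and $t$, Corollary \ref{cor:frob} and Theorem \ref{thm:trees} show that the distance is distributed as a sum of labels.

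\begin{corollary}
For all $m,n,N\geq1$,
\[
\sum_{P\leq Q\ \mathrm{in}\ \Tam_n^m}t^{d(P,Q)}\,e_{\lambda(Q)}(\xi_1,\dots,\xi_N)=\sum_Rz^R,
\]
where $R$ runs over the $(m,N)$-trees with $n$ non-root vertices.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BBD} H. Ben Dali, V. Bonzom, M. Do\l\c ega, {\it Path operators and $(q,t)$-tau functions}, arXiv:2506.06036.

\bibitem{BGHT} F. Bergeron, A. Garsia, M. Haiman, G. Tesler, {\it Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions}, Methods Appl. Anal. 6 (1999).

\bibitem{BPR} F. Bergeron, L.-F. Pr\'eville-Ratelle, {\it Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. 3 (2012).

\bibitem{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun, G. Seelinger, {\it A shuffle theorem for paths under any line}, Forum Math. Pi 11 (2023).

\bibitem{BCP} M. Bousquet-M\'elou, G. Chapuy, L.-F. Pr\'eville-Ratelle, {\it The representation of the symmetric group on $m$-Tamari intervals}, Adv. Math. 247 (2013).

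\bibitem{BFP} M. Bousquet-M\'elou, \'E. Fusy, L.-F. Pr\'eville-Ratelle, {\it The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. 18(2) (2011), Paper 31.

\bibitem{BLM} A. Burcroff, K. Lee, L. Mou, {\it Bijecting $m$-Tamari intervals, trees, and tight gradings}, arXiv:2611.10154.

\bibitem{CM} E. Carlsson, A. Mellit, {\it A combinatorial formula for the nabla operator}, Compos. Math. 161 (2025).

\bibitem{Sta} H. Chau, S. Daugherty, S. Grate, M. Haiman, J. C. Mart\'\i nez Mori, A. Pun, {\it The stable Tamari lattice}, arXiv:2610.39257.

\bibitem{Che} C. Chenevi\`ere, {\it Enumerative study of intervals in lattices of Tamari type}, thesis, Universit\'e de Strasbourg and Ruhr-Universit\"at Bochum, 2023.

\bibitem{CFH} C. Chenevi\`ere, W. Fang, C. Henriet, {\it A new definition for $m$-Cambrian lattices}, S\'em. Lothar. Combin. 93B (2025), Article 73.

\bibitem{Gar} A. Garsia, {\it A $q$-analogue of the Lagrange inversion formula}, Houston J. Math. 7 (1981).

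\bibitem{Hag} J. Haglund, {\it The $q,t$-Catalan numbers and the space of diagonal harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.

\bibitem{Hai} M. Haiman, {\it Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

\bibitem{HT} S. Huang, D. Tamari, {\it Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law}, J. Combin. Theory Ser. A 13 (1972).

\bibitem{Kre} G. Kreweras, {\it Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1 (1972).

\bibitem{LPR} D. L\'opez N., L.-F. Pr\'eville-Ratelle, M. Ronco, {\it A simplicial complex spliting associativity}, arXiv:1906.02834.

\bibitem{Neg} A. Negu\c t, {\it The shuffle algebra revisited}, Int. Math. Res. Not. (2014), no. 22.

\bibitem{Pon} V. Pons, {\it The rise-contact involution on Tamari intervals}, Electron. J. Combin. 26 (2019).

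\bibitem{Rei} M. Reineke, {\it Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory 8 (2005).

\bibitem{STW} C. Stump, H. Thomas, N. Williams, {\it Cataland: why the Fuss?}, arXiv:1503.00710.

\end{thebibliography}

\end{document}
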